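\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Al}{\mathcal A}
\newcommand{\Abar}{\overline{\mathcal A}}
\newcommand{\Wt}{\widetilde W}
\newcommand{\Ec}{E_{\mathbb C}}
\newcommand{\Lc}{L_{\mathbb C}}
\newcommand{\qu}{/\!/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\title{Normal Jordan strata\\ and power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Carnovale and Esposito's classification of the normal
categorical quotients of closures of Jordan classes and of sheets in a complex
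simple algebraic group, and of the equivalence of normality and smoothness in
the simply connected case. Normality is tested at the vertices of a face of the
fundamental alcove, where it is decided by restricting power sums. The proof
uses neither the classification for Lie algebras nor a computer. It also
corrects the list for half-spin groups.
\end{abstract}

\section{Introduction}

Jordan classes in a semisimple Lie algebra go back to the work of Borho and
Kraft on sheets \cite{BK,Bo}. The categorical quotient of the closure of such a
class is the image of a flat of the reflection arrangement in the orbit space of
the Weyl group. Richardson \cite{Ri} showed that this image is normal exactly
when the invariants of the Weyl group restrict onto those of the stabiliser of
the flat, and he settled the classical types. The exceptional types were treated
by Broer \cite{Br} and by Douglass and R\"ohrle \cite{DR}. The latter rely on
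tables of normalisers and of exponents, and on a computer calculation in six
cases. Their result was extended to unitary reflection groups in \cite{ABDR}.

For a simple algebraic group $G$ the corresponding partition is due to Lusztig
\cite{Lu84}. The quotients of the closures of its parts form the Jordan
stratification of $G\qu G$, studied in \cite{CEq}. Carnovale and Esposito
\cite{CE} listed the normal strata for every $G$, and proved that they are smooth
when $G$ is simply connected. They analyse how singularities vary along the flats
of the affine Weyl arrangement, attach a poset of faces to each stratum, and
compute it by an algorithm for Coxeter classes. They then consult the lists of
\cite{Ri,Br,DR} and treat the isogeny types one at a time.

The aim of this paper is to reach the classification directly. A homothety and
an averaging argument reduce normality to a question about polynomials at the
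vertices of one face of the alcove. In degrees $0$ and $1$, extension of
invariants imposes two conditions that can be read on the extended Dynkin diagram.
When they hold, either the required invariants are restrictions of power sums
over the weights of a small representation, or an invariant of degree at most $6$
visibly fails to extend. One further averaging lemma covers the groups that are
not simply connected. No posets, Coxeter classes or tables for Lie algebras are
needed. Some case analysis remains, and it is carried out in the text.

Several ingredients are borrowed. The statements that normality can be tested at
minimal strata, and that it forces reflections in the walls of the face, are from
\cite[\S\S4--5]{CE}; our proofs are different. The restriction criterion is
Richardson's. The gradient argument, the use of power sums in classical types and
the comparison of low degrees appear for finite groups in \cite{Ri,DR}.
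Formula \eqref{eq:count} is Lusztig's \cite{Lu76}, and the basic invariants of
$F_4$ that we use are in \cite{Me}. We prove all of these facts. The six computer
checks of \cite{DR} are replaced by the projection of minuscule weights and short
roots in Lemma \ref{lem:good}.

The outcome is the list of normal, equivalently smooth, strata for simply
connected $G$ (Theorem \ref{thm:sc}), and the list of normal strata for every
simple $G$ (Section \ref{sec:general}, summed up in Theorem \ref{thm:main}). It
agrees with the arXiv version of \cite{CE} except in two places, described in
Remark \ref{rem:compare}. The substantial one is a family of non-normal strata in
half-spin groups.

\section{Notation and basic definitions}

\subsection{Hyperplane arrangements}\label{sec:arr}

Let $\HH$ be a set of hyperplanes in a Euclidean affine space $E$. We assume that
the group $W$ generated by the corresponding reflections preserves $\HH$ and acts
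properly. We fix a chamber $\Al$ and a finite group $K$ of isometries preserving
$\Al$, and we put $\Wt=K\ltimes W$. The stabiliser of a point $x$ in a group $N$
is written $N^x$.

The following facts are in \cite[V.3]{Bou}. The set $\HH$ is locally finite. The
closure $\Abar$ is a product of simplices, simplicial cones and a vector space,
and it meets each $W$-orbit exactly once. For $x\in\Abar$ the group $W^x$ is finite
and generated by the reflections in the walls of $\Al$ through $x$. Consequently
\begin{equation}\label{eq:basic}
\Wt^x=K^xW^x,\qquad \Wt x\cap\Abar=Kx\qquad(x\in\Abar).
\end{equation}

A \emph{flat} is a non-empty intersection $L$ of members of $\HH$, possibly $E$
itself, and $\HH^L$ is the arrangement induced on $L$. The chambers of the various
$\HH^L$ are the \emph{faces}. A \emph{vertex} is a point of a minimal flat. The
closure of every face contains a vertex. The \emph{stratum} $X$ of $L$ is the image
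of the complexification $\Lc$ in the analytic space $\Ec/\Wt$. We write $\Gamma$
for the stabiliser of $L$ in $\Wt$, and $\C[L]$ for the polynomial functions on
$\Lc$.

Let $H_i$, $i\in S$, be the walls of $\Al$; thus $S$ is the set of nodes of the
Coxeter diagram. After conjugation we may assume that $L$ is spanned by a closed
face $F$ of $\Abar$. We put
\[
J=\{j\in S: F\subset H_j\},\qquad I=S\setminus J,\qquad
K_I=\{\kappa\in K:\kappa I=I\}.
\]
The walls of $F$ in $L$ are the non-empty sets $L\cap H_i$ with $i\in I$. For such
an $i$ the diagram $J\cup\{i\}$ is of finite type. We denote by $i^*$ the image of
$i$ under its opposition involution, that is, under conjugation by the longest
element. As in \cite[2.3.5]{GP}, $J$ is \emph{self-opposed} if $i^*=i$ for all these
$i$. The node $i^*$ lies in the component $\Delta$ of $J\cup\{i\}$ that contains
$i$. For Weyl groups we have $i^*\ne i$ in exactly the following cases:
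\begin{equation}\label{eq:opp}
\begin{array}{l}
\Delta\text{ is of type $A$ and $i$ is not its midpoint;}\\
\Delta\text{ is of type $D_r$ with $r$ odd and $i$ is a tip of the fork;}\\
\Delta\text{ is of type $E_6$ and $i$ is one of the four nodes on its long arms.}
\end{array}
\end{equation}

\subsection{Jordan classes and sheets}\label{sec:groups}

Let $G$ be a complex simple group of rank $n$, with maximal torus $T$ and Weyl group
$W_0$. Take for $E$ the real span of the coroots, and for $\HH$ the hyperplanes on
which a root takes a given integer value. Then $W$ is the affine Weyl group, and
$X_*(T)\rtimes W_0=K\ltimes W$ with $K\simeq\pi_1(G)$. The map $e=\exp(2\pi i\,\cdot)$
and Chevalley's theorem identify $\Ec/\Wt$ with $T/W_0=G\qu G$.

Let $su$ be a Jordan decomposition with $s=e(z)\in T$, and put $M=C_G(s)^\circ$. The
Jordan class $\mathcal J$ of $su$ consists of the conjugates of the elements $s'u$
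with $s'\in Z(M)^\circ s$ and $C_G(s')^\circ=M$. These $s'$ are dense in
$Z(M)^\circ s$, and $s'u$ has the same image as $s'$ in $G\qu G$. So
$\overline{\mathcal J}\qu G$ is the image of $Z(M)^\circ s$. The roots of $M$ are
those that are integral at $z$. Hence $Z(M)^\circ s=e(\Lc)$, where $L$ is the smallest
flat with $z\in\Lc$. The quotients $\overline{\mathcal J}\qu G$ are therefore exactly
the strata. Every sheet contains a dense Jordan class \cite{CEs}, so quotients of
closures of sheets are strata too. Normality and smoothness are the same in the
algebraic and analytic senses \cite[XII, 2.1]{SGA}.

In this setting $S=\{0,\dots,n\}$, numbered as in \cite{Bou}, and $x_i$ is the vertex
of the alcove opposite $H_i$. The vertices of $F$ are the $x_i$ with $i\in I$, so
$\dim X=|I|-1$. The group $K$ acts by diagram automorphisms, and only its identity
fixes the node $0$. If $|I|=1$ then $X$ is a point, and if $I=S$ then $X=G\qu G$.
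Both are normal.

\section{Local geometry of strata}

Here $\HH$ and $K$ are as in \S\ref{sec:arr}. For $z\in\Lc$ let $\Omega_z$ be the
finite set of $\Wt$-translates $L'$ of $L$ such that $z\in L'_\C$. We consider the
restriction maps
\[
\rho_z\colon\C[E]^{\Wt^z}\to\Big(\prod_{L'\in\Omega_z}\C[L']\Big)^{\Wt^z},
\qquad
r_z\colon\C[E]^{\Wt^z}\to\C[L]^{\Gamma^z}.
\]
They are graded once $z$ is taken as the origin.

\begin{lemma}\label{lem:local}
The normalisation of $X$ is $\Lc/\Gamma$. The stratum $X$ is normal at the image of
$z$ if and only if $\rho_z$ is surjective.
\end{lemma}

\begin{proof}
The action is proper and $\HH$ is locally finite. So, near the image of $z$, the map
$\Lc/\Gamma\to\Ec/\Wt$ coincides with the finite morphism of affine varieties
\[
\Big(\coprod_{L'\in\Omega_z}L'_\C\Big)\big/\Wt^z\longrightarrow \Ec/\Wt^z,
\]
whose comorphism is $\rho_z$. The source is normal. The morphism is generically
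injective, because distinct members of $\Omega_z$ meet in smaller dimension. It is
thus the normalisation of its image $Y$, and $Y$ is normal if and only if $\rho_z$ is
surjective. The non-normal locus of $Y$ is closed and stable under the homotheties
centred at $z$. Hence it is empty as soon as it misses the image of $z$.
\end{proof}

\begin{theorem}\label{thm:vertices}
The stratum $X$ is normal if and only if, for every vertex $v\in L$,
\begin{equation}\label{eq:test}
\Wt v\cap L=\Gamma v\qquad\text{and}\qquad r_v\text{ is surjective.}
\end{equation}
In that case \eqref{eq:test} holds for every point $v\in L$.
\end{theorem}

\begin{proof}
Let $v\in L$. The map $\rho_v$ is surjective in degree $0$ exactly when $\Wt^v$ is
transitive on $\Omega_v$. This means $\Wt v\cap L=\Gamma v$, since $gv\in L$ if and
only if $g^{-1}L\in\Omega_v$. In the transitive case $\rho_v$ is identified with
$r_v$. By Lemma \ref{lem:local}, \eqref{eq:test} is therefore equivalent to normality
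at the image of $v$.

Assume normality at the vertices and let $z=x+iy\in\Lc$. Choose a vertex $v$ in the
closure of the face containing $x$, and put $z_t=v+t(z-v)$ for $0<t\le1$. The real part
of $z_t$ stays in that face. So a member of $\HH$ whose complexification contains one
$z_t$ contains $v$, and its complexification contains all the $z_t$. Hence
$\Omega_{z_t}=\Omega_z$.

For small $t$ the map $\rho_{z_t}$ is surjective, because normality is an open
condition. Also $\Wt^{z_t}\subset\Wt^v$ by properness, and therefore
$\Wt^{z_t}\subset\Wt^z$. Every element in the target of $\rho_z$ is thus the restriction
of a polynomial on $E$. Averaging this polynomial over $\Wt^z$ shows that $\rho_z$ is
surjective.
\end{proof}

The two parts of \eqref{eq:test} say that $X$ is unibranch at $v$ and that the image of
$\Lc$ in $\Ec/\Wt^v$ is normal. So this is the general criterion of \cite[\S4]{CE}.
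The next lemma will be used to deal with $K$.

\begin{lemma}\label{lem:average}
Take $v\in L$ as the origin and let $N$ be a normal subgroup of $\Wt^v$. Suppose that
every element of $\C[L]^{\Gamma^v}$ extends to an $N$-invariant polynomial on $E$. Then
$r_v$ is surjective in each of the following cases:
\begin{enumerate}
\item $\Wt^v=\Gamma^vN$;
\item $L$ lies in an $N$-stable subspace $U$ such that $gU\perp U$ for all
$g\in\Wt^v\setminus N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be such an extension. In case (i), average $f$ over $\Gamma^v$. In case (ii) we
may assume $f(0)=0$ and replace $f$ by its composite with the orthogonal projection on
$U$. Then $gf$ vanishes on $L$ for $g\notin N$. So $\sum_{g\in\Wt^v/N}gf$ is an invariant
with the same restriction to $L$ as $f$.
\end{proof}

\section{Necessary conditions for normality}

We shall use the following condition, which for $K=1$ says that $J$ is self-opposed.
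\begin{quote}
(W)\quad For each wall $L\cap H_i$ of $F$, some $\kappa\in K$ fixes this wall pointwise
and maps $i^*$ to $i$.
\end{quote}

\begin{lemma}\label{lem:walls}
Condition {\rm(W)} holds if and only if $\Gamma$ induces on $L$ the reflection in every
wall of $F$. In that case $F$ meets exactly once each orbit in $L$ of the group $R$
generated by these reflections, and $\Gamma$ acts on $L$ as $K_IR$. For $x\in F$ we have
$\Gamma x\cap F=K_Ix$, and $\Gamma^x$ acts on $L$ as $K_I^xR^x$, where $R^x$ is generated
by the reflections in the walls of $F$ through $x$.
\end{lemma}

\begin{proof}
Let $L'=L\cap H_i$ be a wall. By \eqref{eq:basic} its pointwise stabiliser in $\Wt$ is
$K'W'$, where $K'\le K$ and $W'$ is the finite group with diagram $J\cup\{i\}$. In the
orthogonal complement of $L'$, the chamber of $W'$ determined by $\Al$ is spanned by unit
vectors $u_j$, $j\in J\cup\{i\}$, and $L=L'+\mathbb Ru_i$. The group $K'$ permutes the
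$u_j$ as it permutes the nodes. The reflection in $L'$ is induced by $\Gamma$ exactly when
some element of $K'W'$ maps $-u_i$ to $u_i$. The only $W'$-conjugate of $-u_i$ in the
closed chamber is $u_{i^*}$. This proves the first assertion.

Assume (W). Then $R$ preserves $\HH^L$ and acts properly. The $R$-orbit of the chamber with
closure $F$ is stable under crossing walls, so it contains every chamber of $\HH^L$. Hence
$R$ is the reflection group of $\HH^L$, and \S\ref{sec:arr} applies to it. If $\kappa\in K$,
$w\in W$ and $\kappa wF=F$, then $wF\subset\Abar$, so $w$ fixes $F$ pointwise and
$\kappa\in K_I$. Thus $\Gamma$ acts as $K_IR$. The rest is \eqref{eq:basic} for $\HH^L$.
\end{proof}

\begin{proposition}\label{prop:W}
If $X$ is normal, then {\rm(W)} holds.
\end{proposition}

\begin{proof}
Let $L'$ be a wall of $F$, and choose $x\in L'$ so general that $\Wt^x$ fixes $L'$ pointwise.
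The gradient at $x$ of a $\Wt^x$-invariant polynomial is fixed by the reflections in all
hyperplanes containing $L'$, so it is parallel to $L'$. A non-zero affine function on $L$
that vanishes on $L'$ is therefore not in the image of $r_x$. By Theorem \ref{thm:vertices}
it is not $\Gamma^x$-invariant. So some element of $\Gamma^x$ acts non-trivially on $L$, and
it acts as the reflection in $L'$.
\end{proof}

\begin{corollary}\label{cor:smooth}
If $K=1$, then $X$ is normal if and only if it is smooth.
\end{corollary}

\begin{proof}
If $X$ is normal, then $X=\Lc/R$ by the above. The stabiliser of $x+iy$ in $R$ is the
stabiliser of the vector $y$ in the finite reflection group $R^x$, so it is generated by
reflections. By Chevalley's theorem $\Lc/R$ is smooth. The converse is clear.
\end{proof}

For a simple group $G$, the element $\kappa$ in (W) has to fix each node of $I\setminus\{i\}$.
In this setting we need a second condition, which is empty for $K=1$.
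\begin{quote}
(V)\quad Nodes of $I$ that are conjugate under $K$ are conjugate under $K_I$.
\end{quote}

\begin{corollary}\label{cor:criterion}
Let $G$ be simple and $|I|\ge2$. Then $X$ is normal if and only if {\rm(W)} and {\rm(V)} hold
and $r_v$ is surjective at each vertex $v$ of $F$. If $|I|=2$, then {\rm(W)} and {\rm(V)}
suffice.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:W} we may assume (W). Then each vertex in $L$ is $\Gamma$-conjugate
to a vertex $v$ of $F$. The sets $\Wt v\cap L$ and $\Gamma v$ are $R$-stable, and they meet $F$
in $Kv\cap F$ and $K_Iv$. So Theorem \ref{thm:vertices} gives the first claim. If $|I|=2$, then
$\Gamma^v$ acts on the line $L$ as $\{\pm1\}$. Its invariants are generated by the squared
distance from $v$, which extends to $E$.
\end{proof}

\section{Invariants of finite Weyl groups}

In this section $\Delta$ is a connected Dynkin diagram with simple roots $\alpha_i$, Weyl group
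$W_\Delta$ and reflection representation $V_\Delta$. We let $J\subset\Delta$ be self-opposed,
$I=\Delta\setminus J$, and $L_\Delta$ the subspace orthogonal to the roots in $J$. By Lemma
\ref{lem:walls} the stabiliser of $L_\Delta$ acts on it as the group $R_\Delta$ generated by the
reflections in the projections $\bar\alpha_i$, $i\in I$. We call $(\Delta,J)$ \emph{good} if
$\C[V_\Delta]^{W_\Delta}\to\C[L_\Delta]^{R_\Delta}$ is surjective. This is clear for $J=\emptyset$.

\begin{lemma}\label{lem:classical}
If $\Delta$ is of classical type, then $(\Delta,J)$ is good.
\end{lemma}

\begin{proof}
We use the standard coordinates $t_i$, changing the sign of the last one in type $D$ if necessary.
On $L_\Delta$ the coordinates fall into consecutive blocks with values $y_1,\dots,y_d$. In types
$B$, $C$, $D$ these may be followed by a block of zeros. By the midpoint rule in \eqref{eq:opp},
the first $d$ blocks have a common size $k$. So $\sum t_i^r$ restricts to $k\sum y_j^r$.

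In type $A$ the group $R_\Delta$ consists of the permutations of the $y_j$, and these power sums
generate its invariants. In the other types, if $J\ne\emptyset$, the walls are $y_j=y_{j+1}$ and
$y_d=0$. Then $R_\Delta$ consists of all signed permutations, and the power sums with $r$ even
generate its invariants.
\end{proof}

Suppose that $I=\{i,j\}$, so that $R_\Delta$ is dihedral, say of order $2m$. Let $\nu$, $\nu_i$,
$\nu_j$ count the positive roots of $\Delta$, $J\cup\{i\}$, $J\cup\{j\}$ that are not roots of $J$.
Each of the $\nu$ roots vanishes on exactly one of the $m$ mirrors in $L_\Delta$. The $2m$ half-mirrors
are alternately conjugate to the two edges of a chamber. Hence
\begin{equation}\label{eq:count}
m(\nu_i+\nu_j)=2\nu .
\end{equation}
We need the following values.
\[
\begin{array}{c|cc|ccccc}
\Delta&F_4&E_6&F_4&E_6&E_7&E_8&E_8\\
J&\tilde A_2&2A_2&B_2&D_4&D_4+A_1&D_6&E_6\\ \hline
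i,j&1,2&2,4&1,4&1,6&1,6&1,8&7,8\\
\nu&21&30&20&24&50&90&84\\
\nu_i,\nu_j&1,6&1,9&5,5&8,8&8,17&33,12&27,1\\
m&6&6&4&3&4&4&6
\end{array}
\]
In polar coordinates the invariants of $R_\Delta$ are generated by $|y|^2$ and $|y|^m\cos m\theta$.

\begin{lemma}\label{lem:bad}
The pairs in the last five columns are not good.
\end{lemma}

\begin{proof}
The second smallest degrees of $F_4$, $E_6$, $E_7$, $E_8$ are $6$, $5$, $6$, $8$. In each case this
exceeds $m$. So every $W_\Delta$-invariant of degree $m$ is a polynomial in the squared norm, and
$|y|^m\cos m\theta$ does not extend.
\end{proof}

\begin{lemma}\label{lem:good}
The pair $(\Delta,J)$ is good in the following cases: $\Delta=F_4$ and $I=\{1,2\}$ or $\{3,4\}$;
$\Delta=E_6$ and $I=\{2,4\}$; $\Delta=E_7$ and $I=\{1,3,4,6\}$, $\{1,3\}$ or $\{4,6\}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the orbit of a short root in $F_4$, or of a minuscule weight in $E_6$ or $E_7$. It
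spans $V_\Delta$, and $\langle\lambda,\beta^\vee\rangle\in\{0,\pm1\}$ for every $\lambda\in\Lambda$
and every long root $\beta$. Suppose that the non-zero projections of $\Lambda$ on $L_\Delta$ form a
single $R_\Delta$-orbit $\Lambda'$. Then the invariant $\sum_{\lambda\in\Lambda}(\lambda,\cdot)^r$
restricts to a positive multiple of $\sum_{\mu\in\Lambda'}(\mu,\cdot)^r$.

Consider the first two columns of the table. Here $L_\Delta$ is spanned by the highest root and the
simple root not orthogonal to it, which generate a system of long roots of type $A_2$. A non-zero
projection is a minuscule weight of this $A_2$. So $\Lambda'$ is a regular hexagon, and its sixth power
sum is a non-zero multiple of
\[
|y|^6\sum_{h=0}^5\cos^6(\theta-h\pi/3)=\tfrac3{16}|y|^6(10+\cos6\theta).
\]
As $m=6$, both pairs are good. The case $I=\{3,4\}$ in $F_4$ follows, because $W(F_4)$ is normalised by
a similitude that reverses the diagram and exchanges the directions of long and short roots.

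Let $\Delta=E_7$ and $I=\{1,3,4,6\}$. The projections
\[
\alpha_1,\qquad\alpha_3,\qquad\alpha_4+\tfrac12(\alpha_2+\alpha_5),\qquad
\alpha_6+\tfrac12(\alpha_5+\alpha_7)
\]
have squared lengths $2,2,1,1$. Consecutive ones have products $-1,-1,-\frac12$, and the other products
vanish. They form a basis of a root system of type $F_4$ with Weyl group $R_\Delta$. Its long roots
$\pm\epsilon_i\pm\epsilon_j$ are conjugate to $\alpha_1$, so they are roots of $E_7$. The projection
$\mu$ of an element of $\Lambda$ therefore satisfies $\mu_i\pm\mu_j\in\{0,\pm1\}$ for $i\ne j$. Hence
$\mu$ is $0$ or a short root.

It remains to see that the power sums of the short roots generate the invariants of $W(F_4)$. By the
similitude we may use the long roots instead. With $s_h=\sum_{i=1}^4y_i^{2h}$, these give
\[
P_{2r}=\sum_{i<j}\big((y_i+y_j)^{2r}+(y_i-y_j)^{2r}\big)
=(8-2^{2r-1})s_r+\sum_{h=1}^{r-1}\binom{2r}{2h}s_hs_{r-h}.
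\]
If $P_2=P_6=0$, then $s_1=s_3=0$, so the $y_i^2$ are $\pm\sqrt u,\pm\sqrt w$ for some $u,w\in\C$. Then
\begin{align*}
P_8&=-120s_4+70s_2^2=40(u^2+14uw+w^2),\\
P_{12}&=-2040s_6+990s_2s_4=-120(u+w)(u^2-34uw+w^2).
\end{align*}
These vanish together only for $u=w=0$. So $P_2,P_6,P_8,P_{12}$ have no common zero but the origin and are
algebraically independent. The product of their degrees is $1152=|W(F_4)|$, hence they generate the
invariants \cite[3.12]{Hu}.

The two remaining flats of $E_7$ lie inside this one, where they are the two flats of $F_4$ treated above.
Restricting in two steps shows that they are good.
\end{proof}

\section{Normality for $K=1$}\label{sec:sc}

We return to the simple group $G$ and assume $|I|\ge2$. We first find the self-opposed subsets
$J\subset S$, using only \eqref{eq:opp}.

\subsection{Classical types}\label{sec:classical}

In type $A_n$ the diagram is a cycle. By the midpoint rule, $J$ is self-opposed exactly when the nodes of
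$I$ are equally spaced.

In types $B_n$ $(n\ge3)$, $C_n$ $(n\ge2)$ and $D_n$ $(n\ge4)$ we use the coordinates $t_1,\dots,t_n$ of
\cite{Bou}. The diagram has a left fork with tips $0,1$ in types $B$ and $D$, and a right fork with tips
$n-1,n$ in type $D$. The tips of a fork are exchanged by a symmetry of the alcove, the \emph{flip}
$t_1\mapsto1-t_1$ or $t_n\mapsto-t_n$. Applying flips, we arrange that if $I$ contains just one tip of a
fork, then that tip is $0$ or $n$. Write
\begin{equation}\label{eq:param}
I=\{p_0<\dots<p_d\},\qquad a=p_0,\qquad b=n-p_d,\qquad k_j=p_j-p_{j-1}.
\end{equation}
We call $a$ and $b$ the \emph{parameters} of the left and right ends. The parameter of a fork is never $1$.
The flat $L$ consists of the points
\[
(\underbrace{\tfrac12,\dots,\tfrac12}_a,\underbrace{y_1,\dots,y_1}_{k_1},\dots,
\underbrace{y_d,\dots,y_d}_{k_d},\underbrace{0,\dots,0}_b).
\]
For $0<j<d$ the node $p_j$ gives the wall $y_j=y_{j+1}$, and it sits in position $k_j$ of a component of
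type $A_{k_j+k_{j+1}-1}$. The nodes $p_0$ and $p_d$ give the walls $y_1=\frac12$ and $y_d=0$, and they lie
in subdiagrams of type $B$, $C$ or $D$ of ranks $a+k_1$ and $b+k_d$. There is one exception. If both tips of
a fork are in $I$, then the wall and the component of the node $0$, or $n$, are the flips of those of the
other tip.

So $i^*\ne i$ occurs in exactly two situations:
\begin{enumerate}[label=(\Roman*)]
\item $i$ is a node $p_j$ with $k_j\ne k_{j+1}$, or $i$ and such a node are the two tips of a fork;
\item $i$ is the only tip of a fork that lies in $I$, and the adjacent block has odd size.
\end{enumerate}
In (II) that size is at least $3$ and $i^*$ is the other tip. In (I) the nodes $i$ and $i^*$ are not the two
tips of a fork: if $i$ is a tip then both tips are in $I$, whereas $i^*\in J$.

\subsection{Exceptional types}

\begin{lemma}\label{lem:list}
Let $G$ be exceptional, with $|I|\ge2$ and $I\ne S$. Up to symmetries of the diagram, $J$ is self-opposed if
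and only if $I$ occurs in Table \ref{tab}.
\end{lemma}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ccl}
\hline
$E_6$&(a)&$024\ (2A_2)$\\
&(b)&$02\ (A_5)$,\ \ $235\ (4A_1)$\\
&(c)&$016^\dagger\ (D_4)$\\ \hline
$E_7$&(a)&$14\ (A_3+3A_1)$,\ \ $24\ (2A_3)$,\ \ $146\ (5A_1)$,\ \ $1246\ (4A_1)$,\ \ $01346\ (3A_1)$\\
&(b)&$35\ (3A_2)$,\ \ $013\ (A_5)$\\
&(c)&$01\ (D_6)$,\ \ $07\ (E_6)$,\ \ $16\ (D_4+2A_1)$,\ \ $17\ (D_5+A_1)$,\\
&&$016^\dagger\ (D_4+A_1)$,\ \ $0167^\dagger\ (D_4)$\\ \hline
$E_8$&(a)&$47\ (3A_2+A_1)$,\ \ $247\ (3A_2)$,\ \ $468\ (A_2+4A_1)$,\ \ $13468\ (4A_1)$\\
&(b)&$13\ (A_7)$,\ \ $36\ (2A_3+A_1)$,\ \ $136\ (2A_3)$\\
&(c)&$01\ (D_7)$,\ \ $08\ (E_7)$,\ \ $16\ (D_4+A_3)$,\ \ $18\ (D_6+A_1)$,\ \ $68\ (D_5+2A_1)$,\\
&&$018^\dagger\ (D_6)$,\ \ $078^\dagger\ (E_6)$,\ \ $168^\dagger\ (D_4+2A_1)$,\ \ $01678^\dagger\ (D_4)$\\ \hline
$F_4$&&$012\ (\tilde A_2)$,\ \ $13\ (2A_1+\tilde A_1)$,\ \ $34\ (A_3)$,\ \ $134\ (2A_1)$,\\
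&&$01\ (C_3)$,\ \ $04\ (B_3)$,\ \ $14\ (A_1+B_2)$,\ \ $014^\dagger\ (B_2)$\\ \hline
$G_2$&&$02\ (\tilde A_1)$\\ \hline
\end{tabular}
\caption{The sets $I$, written as strings of nodes, with the type of $J$. A dagger marks the entries for which
$|I|\ge3$ and $J$ has a component not of type $A$.}\label{tab}
\end{table}

\begin{proof}
Let $\mathsf Y(q_1,q_2,q_3)$ be the tree with a central node and three arms of $q_j-1$ further nodes. In type
$E$ the diagram is $\mathsf Y(\ell_1,\ell_2,\ell_3)$ with centre $4$ and the following arms:
\[
\begin{array}{lll}
E_6:&\ell=(3,3,3),&(2,0),\ (3,1),\ (5,6);\\
E_7:&\ell=(4,4,2),&(3,1,0),\ (5,6,7),\ (2);\\
E_8:&\ell=(6,3,2),&(5,6,7,8,0),\ (3,1),\ (2).
\end{array}
\]
Let $q_j$ be the distance from the centre to the first node of $I$ on arm $j$, with $q_j=\ell_j$ if there is
none. The later nodes of $I$ on this arm must be midpoints. This says that the nodes of $I$ on the arm are at
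distances $q_j,q_j+m_j,\dots,\ell_j-m_j$, for a divisor $m_j$ of $\ell_j-q_j$.

(a) Suppose $4\in I$. The first nodes must be midpoints too, so $m_j=q_j$ and $q_j$ divides $\ell_j$. The
condition at the centre is that, if one $q_j$ equals $1$, then the other two are equal. This gives rows (a).

Suppose now $4\notin I$. For each arm with $q_j<\ell_j$, let $q'\le q''$ be the other two entries of
$q=(q_1,q_2,q_3)$. The first node on the arm must be fixed by the opposition of $\mathsf Y(q_j+m_j,q',q'')$.
If $q'=1$, this tree is a path and the condition is $m_j=q_j+q''$. If $q'\ge2$, the condition fails only for
$q'=2$, and then exactly when $q_j+m_j=2$ and $q''$ is odd, or $q_j+m_j=q''=3$.

(b) If some entry of $q$ is $1$, these conditions leave $q=(1,3,3)$ and $(1,1,1)$ in $E_6$, $q=(1,1,2)$ and
$(1,4,2)$ in $E_7$, and $q=(6,1,2)$ and $(2,1,2)$ in $E_8$. They give rows (b).

(c) If all entries are at least $2$, the only choice to discard is $(q_j,m_j)=(2,1)$ with $(q',q'')=(2,3)$.
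The other choices give rows (c).

In $F_4$ the diagram is $0-1-2\Rightarrow3-4$, and a component containing the double edge imposes no condition.
If $2,3\in I$, the midpoint rule forces $I=S$. If $2\in I$ and $3\notin I$, it forces $I=012$. If $3\in I$ and
$2\notin I$, it says that $0\notin I$. If $2,3\notin I$, there is no condition. In $G_2$ the sets $01$ and $12$
violate the midpoint rule and $02$ does not.
\end{proof}

\subsection{The list of normal strata}

\begin{theorem}\label{thm:sc}
Let $G$ be simple and simply connected. A stratum $X$ is normal if and only if it is smooth. This happens if and
only if $|I|=1$, or $I=S$, or one of the following holds.
\begin{itemize}[leftmargin=3.2em]
\item[$A_n$:] $J$ is of type $dA_{k-1}$ with $n+1=dk$.
\item[$B_n$:] $J$ is of type $D_a+dA_{k-1}+B_b$ with $n=a+dk+b$ and $a\ne1$; if $a=0$, then $k$ is $1$ or even.
\item[$C_n$:] $J$ is of type $C_a+dA_{k-1}+C_b$ with $n=a+dk+b$.
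\item[$D_n$:] $J$ is of type $D_a+dA_{k-1}+D_b$ with $n=a+dk+b$ and $a,b\ne1$; if $ab=0$, then $k$ is $1$ or even.
\item[$E,F,G$:] up to a symmetry of the diagram, $I$ is an entry of Table \ref{tab} without a dagger.
\end{itemize}
In types $B$, $C$, $D$ the integers $a$, $b$, $d$ are those of \eqref{eq:param}, and $k_1=\dots=k_d=k$.
\end{theorem}

\begin{proof}
The first assertion is Corollary \ref{cor:smooth}. By Corollary \ref{cor:criterion} we may assume that $J$ is
self-opposed. By \S\ref{sec:classical} and Lemma \ref{lem:list}, this means that $I$ is in the stated list or is an
entry with a dagger.

For $x\in F$, both $W^x$ and $R^x$ are products over the components $\Delta$ of the diagram of $W^x$. So $r_x$ is a
tensor product, and it is surjective exactly when all the pairs $(\Delta,J\cap\Delta)$ are good. Classical components
are good by Lemma \ref{lem:classical}. This settles the classical groups, and the case $|I|=2$ is covered by Corollary
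\ref{cor:criterion}.

At a vertex $x_i$ an exceptional component occurs only when $i$ is $0$ or its image under a symmetry, and in $E_8$ when
$i=7$ or $8$. For the entries without a dagger that have $|I|\ge3$, these components are as follows.
\[
\begin{array}{c|ccccccc}
G&F_4&E_6&E_7&E_7&E_8&E_8&E_8\\
I&012&024&013&01346&247&468&13468\\
i&0&0&0&0&7&8&8\\ \hline
\Delta&F_4&E_6&E_7&E_7&E_6&E_7&E_7\\
I\cap\Delta&12&24&13&1346&24&46&1346
\end{array}
\]
All are good by Lemma \ref{lem:good}, so these strata are normal.

Finally let $I$ have a dagger. Put $I'=\{1,6\}$ if $I$ contains both these nodes, and $I'=I\setminus\{0\}$ otherwise. Let
$x$ be a general point of the face with vertices $x_i$, $i\in I\setminus I'$. The diagram of $W^x$ is $J\cup I'$, and one
of its components gives a pair from Lemma \ref{lem:bad}. So $r_x$ is not surjective, and $X$ is not normal by Theorem
\ref{thm:vertices}.
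\end{proof}

\section{The general case}\label{sec:general}

Now $K$ is any subgroup of the fundamental group of the adjoint group, and $|I|\ge2$. Nothing new arises in types $E_8$,
$F_4$, $G_2$. We apply Corollary \ref{cor:criterion} throughout. If the stratum of $I$ is normal for the simply connected
group, then every $R^v$-invariant polynomial on $L$ extends to a $W^v$-invariant one. In that case Lemma \ref{lem:average}
can be used with $N=W^v$.

\subsection{Type $A_n$}

\begin{proposition}
In type $A_n$ the list of Theorem \ref{thm:sc} is valid for every $K$.
\end{proposition}

\begin{proof}
The group $K$ rotates the cycle and acts freely on the nodes. So (W) says that $J$ is self-opposed, that is, the nodes of
$I$ are equally spaced. A rotation that maps one node of $I$ into $I$ then preserves $I$, which gives (V). Since $K^v=1$ at
each vertex, $r_v$ is the same map as for $K=1$.
\end{proof}

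\subsection{Types $B_n$, $C_n$ and $D_n$}

We keep the notation of \S\ref{sec:classical}. Let $\xi$ be the product of the flips of all forks, so that $\xi=1$ in type
$C$. In types $C$ and $D$ let $\eta$ be the symmetry $t_j\mapsto\frac12-t_{n+1-j}$, which maps the node $p$ to $n-p$. A
\emph{reversal} is $\eta$ composed with some flips, possibly none.

The fundamental group of the adjoint group is $\langle\xi\rangle$ in type $B$, $\langle\eta\rangle$ in type $C$, and
$\langle\xi,\eta\rangle$ in type $D_n$ with $n$ even \cite[Planches II--IV]{Bou}. In type $D_n$ with $n$ odd it is generated
by a reversal with square $\xi$. The subgroups $\langle\eta\rangle$ and $\langle\eta\xi\rangle$ in type $D$ give the half-spin
groups. Conjugation by a flip exchanges these two subgroups and preserves all the others, so our convention on $I$ loses no
generality.

\begin{proposition}\label{prop:BCD}
The stratum $X$ is normal if and only if the following conditions hold.
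\begin{enumerate}
\item The $k_j$ have a common value $k$.
\item If $k\ge3$ is odd and some fork has parameter $0$, then $\xi\in K$; in type $D$, moreover, $(a,b)\ne(0,0)$.
\item If $K$ contains a reversal and $a\ne b$, then $a\not\equiv b\pmod k$ or $2\max(a,b)\ge n$.
\item If $G$ is of type $D$, $K=\langle\eta\xi\rangle$, $a=b=0$ and $k\ge2$, then $d=1$ or $n=4$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Condition} (W). A reversal fixes at most the node $n/2$ and exchanges its two sides. So it cannot both fix
$I\setminus\{i\}$ and map $i^*$ to $i$. The element $\xi$ moves only tips. Hence (W) excludes situation (I). It allows
situation (II) exactly when $\xi\in K$ and $\xi$ fixes $I\setminus\{i\}$. Thus (W) is equivalent to (i) and (ii), which we
now assume. We then have $I=\{a,a+k,\dots,n-b\}$.

\emph{Condition} (V). If $\xi$ exchanges two nodes of $I$, then $k=1$, and $I$ is stable under all flips. Therefore (V) holds
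if $K$ contains no reversal, or if $K_I$ contains one. Call $I$ \emph{unbalanced} if $K$ contains a reversal but $K_I$ does
not. This happens exactly under the hypothesis of (iii) or that of (iv). For unbalanced $I$, condition (V) says that no
reversal in $K$ maps a node of $I$ other than $n/2$ into $I$.

Under the hypothesis of (iii), $I$ does not contain tips of two different forks. The set $I\cap(n-I)$ is empty if
$a\not\equiv b\pmod k$. Otherwise it is the progression of step $k$ from $\max(a,b)$ to $n-\max(a,b)$. So (V) is the conclusion
of (iii). Under the hypothesis of (iv), $k$ is even by (ii). The element $\eta\xi$ maps $0$ and $n$ outside $I$ and reverses the
other nodes of $I$. So (V) says $d\le2$. From now on we assume (V).

\emph{The vertices.} Let $v=x_p$ with $p=p_h\in I$. If $k=1$ we may apply a flip, so in all cases we may assume that the first
$p$ coordinates of $v$ are $\frac12$ and the others are $0$. Take $v$ as the origin and write $E=U_1\oplus U_2$ accordingly. The
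normal subgroup $N=(K^v\cap\langle\xi\rangle)W^v$ of $\Wt^v$ acts on each $U_i$ by signed permutations.

We claim that $N$ satisfies the hypothesis of Lemma \ref{lem:average}. If $k\ge2$, then $R^v$ consists of the signed permutations
of $y_1-\frac12,\dots,y_h-\frac12$ and those of $y_{h+1},\dots,y_d$. Its invariants are generated by the restrictions of the even
power sums on $U_1$ and on $U_2$, which are $N$-invariant. If $k=1$, Theorem \ref{thm:sc} provides a $W^v$-invariant extension. We
average it over $K^v\cap\langle\xi\rangle$, which preserves $L$. This proves the claim.

Lemma \ref{lem:average}(i) now shows that $r_v$ is surjective, unless $I$ is unbalanced and $p=n/2$. Assume that we are in this
case. Under the hypothesis of (iii) we have $a\equiv n/2\equiv b\pmod k$, so $\max(a,b)=n/2$. Then $L$ lies in $U_1$ or in $U_2$.
Reversals exchange these subspaces, so Lemma \ref{lem:average}(ii) applies.

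Under the hypothesis of (iv) we have $d=2$, $n=2k$ and $K_I=1$. If $k=2$, then $W^v$ is of type $4A_1$ and $L$ is spanned by the
roots of the nodes $0$ and $4$. The element $\eta\xi$ maps these to the other two roots, so Lemma \ref{lem:average}(ii) applies
with $U=L$. If $k\ge4$, then $W^v$ is of type $2D_k$ and $\eta\xi$ exchanges the two factors. The only quadratic invariants of
$\Wt^v$ are then the multiples of the squared distance from $v$. But $\Gamma^v$ acts on $L$ by sign changes of $y_1-\frac12$ and
$y_2$. So the invariant $y_2^2$ does not extend, and $X$ is not normal.
\end{proof}

For $G=\mathrm{SO}_{2n+1}$ only condition (i) remains. Here $\xi$ is a reflection, so $\Wt$ is a reflection group, and the normal
strata are smooth by Corollary \ref{cor:smooth}.

\subsection{Types $E_6$ and $E_7$}

\begin{proposition}
For the adjoint group of type $E_6$ the list of Theorem \ref{thm:sc} is unchanged. For the adjoint group of type $E_7$ one must
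remove the two sets with $J$ of type $3A_1$, and add the sets $I=\{2,i\}$ with $i\in\{0,1,6,7\}$.
\end{proposition}

\begin{proof}
In $E_6$ the group $K$ rotates the arms and fixes only the node $4$. In $E_7$ it exchanges the long arms and fixes the nodes $2$
and $4$.

Suppose that (W) holds and $i^*\ne i$ for some $i\in I$. Then $i$ and $i^*$ lie on different arms and in the same component of
$J\cup\{i\}$, so $4\in J$. As $K$ fixes $I\setminus\{i\}$, we are in $E_7$ and $I=\{2,i\}$. For such a set $J\cup\{i\}$ is of type
$A_7$, and $K$ induces its opposition. So (W) reduces to $2^*=2$ in $S\setminus\{i\}$. This diagram is of type $E_7$ for $i=0,7$,
of type $A_1+D_6$ for $i=1,6$, and of type $A_2+A_5$ for $i=3,5$. Only the last case fails, and (V) is trivial. This gives the four
new sets.

Now let $J$ be self-opposed. The entries with a dagger remain non-normal. Indeed, the general point $x$ used in the proof of Theorem
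\ref{thm:sc} lies in a face having $x_0$ as a vertex, so $K^x=1$. Among the other entries of Table \ref{tab}, only $01346$ violates
(V). For those that remain we may assume $|I|\ge3$. Then $K^v\subset K_I$ at each vertex $v$ of $F$, so that Lemma
\ref{lem:average}(i) applies, with the single exception of $I=024$ and $v=x_4$ in $E_6$. There $W^v$ is of type $3A_2$, the group $K$
permutes the three factors, and $L$ is the reflection representation of one of them. Lemma \ref{lem:average}(ii) applies with $U=L$.
\end{proof}

\subsection{Conclusion}

Theorem \ref{thm:sc} and the proofs of the last three propositions give one statement for all isogeny types.

\begin{theorem}\label{thm:main}
Let $G$ be a complex simple group and let $X$ be the Jordan stratum attached to $I\subset S$, with $|I|\ge2$. Then $X$ is normal if
and only if {\rm(W)} and {\rm(V)} hold and neither of the following occurs:
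\begin{enumerate}
\item $G$ is exceptional, $|I|\ge3$, and $J$ has a component that is not of type $A$;
\item $G$ is a half-spin group of rank $n\ge8$, the set $I$ consists of the node $n/2$ and one tip of each fork, and $I$ is not
$K$-stable.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
These lists differ from those in the arXiv version of \cite{CE} in two places.

For half-spin groups, the criterion stated there is normality of the corresponding stratum for the spin group, together with a
condition that amounts to (V). When $4$ divides $n$, the strata in Theorem \ref{thm:main}(ii) satisfy both requirements, yet they are
not normal, by the end of the proof of Proposition \ref{prop:BCD}. The first example is $\mathrm{HSpin}_{16}$ with $I=\{0,4,8\}$ and
$K=\langle\eta\xi\rangle$.

For $\mathrm{SO}_{2n+1}$, the range of parameters printed there should be replaced by $a\ne1$, with $b$ and $k$ unrestricted. This is
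also what the reduction to type $C_n$ given in \cite{CE} yields.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABDR} N. Amend, A. Berardinelli, J. M. Douglass, G. R\"ohrle, \emph{Restricting invariants of unitary reflection groups},
arXiv:1503.00329.

\bibitem{Bo} W. Borho, \emph{\"Uber Schichten halbeinfacher Lie-Algebren}, Invent. Math. 65 (1981), 283--317.

\bibitem{BK} W. Borho, H. Kraft, \emph{\"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen}, Comment. Math.
Helv. 54 (1979), 61--104.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.

\bibitem{Br} A. Broer, \emph{Decomposition varieties in semisimple Lie algebras}, Canad. J. Math. 50 (1998), 929--971.

\bibitem{CEs} G. Carnovale, F. Esposito, \emph{On sheets of conjugacy classes in good characteristic}, Int. Math. Res. Not. (2012),
810--828.

\bibitem{CEq} G. Carnovale, F. Esposito, \emph{Quotients for sheets of conjugacy classes}, arXiv:1802.00988.

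\bibitem{CE} G. Carnovale, F. Esposito, \emph{Affine hyperplane arrangements and Jordan classes}, J. Comb. Algebra 4 (2020), 397--446;
arXiv:1807.10496. Section numbers refer to the arXiv version.

\bibitem{DR} J. M. Douglass, G. R\"ohrle, \emph{Invariants of reflection groups, arrangements, and normality of decomposition classes in
Lie algebras}, Compos. Math. 148 (2012), 921--930; arXiv:1007.1350.

\bibitem{GP} M. Geck, G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Hu} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Lu76} G. Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976), 101--159.

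\bibitem{Lu84} G. Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984), 205--272.

\bibitem{Me} M. L. Mehta, \emph{Basic sets of invariant polynomials for finite reflection groups}, Comm. Algebra 16 (1988), 1083--1098.

\bibitem{Ri} R. W. Richardson, \emph{Normality of $G$-stable subvarieties of a semisimple Lie algebra}, in: Algebraic groups, Utrecht 1986,
Lecture Notes in Math. 1271, Springer, 1987, 243--264.

\end{thebibliography}

\end{document}
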